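\documentclass[a4paper,11pt,reqno]{article}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,latexsym,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{rem}[thm]{Remark.}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\newcommand{\Et}{\hat{\rm Et}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Div}{{\rm Div}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\s}{{\rm s}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\G}{\mathcal{G}}
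\newcommand{\J}{\mathfrak{J}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator*{\colim}{colim}
\numberwithin{equation}{section}

\title{Homotopy Rational Points and Divisible Brauer Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract.}
Let $k$ be a finitely generated field of characteristic zero whose smooth projective models satisfy the Tate conjecture for divisors, for instance $\Q(t_1,\dots,t_m)$.
We show that a Brauer-Severi variety of dimension at least two over $k$ has a homotopy rational point if and only if its class lies in the maximal divisible subgroup of $\Br(k)$.
Thus the first obstruction decides the question, whatever the cohomological dimension of $k$.
The Tate conjecture for divisors over number fields is equivalent to the statement that homotopy rational points split such varieties after an extension of the constants.
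Over fields containing all roots of unity, every Brauer-Severi variety of squarefree index has a homotopy rational point.
Over general fields divisibility is not sufficient, and having a homotopy rational point is not a birational invariant of smooth projective varieties.
\end{quotation}

\section*{Introduction}

\subsection*{Background.}
A {\bf homotopy rational point} of a variety $X$ over a field $k$ is a homotopy class of sections of the map $\Et(X)\to B\Gamma_k$ of profinite \'etale homotopy types.
For proper hyperbolic curves over finitely generated fields of characteristic $0$, Grothendieck's section conjecture predicts that these are exactly the rational points.
A proof of its $p$-adic version has been announced in \cite{OAI}.

Brauer-Severi varieties are the first test case beyond $K(\pi,1)$-spaces.
Haydon \cite{Ha} and J.~Schmidt \cite{Sch} gave conditions on a homotopy section which force such a variety to split.
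Schmidt also found homotopy rational points on all Brauer-Severi varieties of $p$-primary period over a $p$-adic field, and suggested that there are no others over these fields.
This raises the general question:
\begin{center}
(\dag)~\textit{Which Brauer-Severi varieties have a homotopy rational point?}
\end{center}
If $X$ has dimension $n$, the first obstruction lies in $H^3(k,\hat\Z(1))$.
The others lie in the groups $H^{q+1}(k,\pi_q(S^{2n+1})^\wedge)$ with $q\geq 2n+1$.
These groups vanish if $\cd(k)\leq 2n+1$.
So plain obstruction theory suffices over $p$-adic fields and, with some care at the real places, over number fields (cf.\ Harpaz and Schlank \cite{HS}).
Over function fields of large transcendence degree, arbitrarily many unstable homotopy groups of spheres enter.
We know of no earlier result controlling these obstructions.

\subsection*{Aim and Results of the paper.}
Call an element of an abelian group {\bf divisible} if it lies in the maximal divisible subgroup.
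It follows easily from \cite{Sch} Thm.~B that the class $[X]\in\Br(k)$ of a Brauer-Severi variety with a homotopy rational point is divisible.
Our main result is the converse over the ground fields of the section conjecture (see Thm.~\ref{thm:fg}, below):

\bigskip\noindent{\bf Theorem A.} {\it
Let $k$ be the function field of a smooth projective variety $S$ over a number field, and assume that $S$ satisfies the Tate conjecture for divisors.
Let $X/k$ be a Brauer-Severi variety, with $\dim X\geq2$ or $\dim S\leq 1$.
Then $X$ has a homotopy rational point if and only if $[X]$ is divisible in $\Br(k)$.}

\bigskip
The assumption on $S$ is known for curves, rationally connected varieties, abelian varieties, K3 surfaces and all varieties dominated by products of these.
Over $\Q(t_1,\dots,t_m)$ the criterion becomes explicit: $X$ has to split over all real closures, and the $\ell$-primary parts of its residue extensions have to lie in $\Z_\ell$-extensions (Cor.~\ref{cor:rational}).
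The Tate conjecture itself turns out to be a weak section conjecture up to constants (see Thm.~\ref{thm:tate}, below):

\bigskip\noindent{\bf Theorem B.} {\it
The Tate conjecture for divisors holds over number fields if and only if every Brauer-Severi variety with a homotopy rational point over a finitely generated field $k/\Q$ splits over $k\Q^\s$.}

\bigskip
Our construction of homotopy rational points works over any field of characteristic $0$ (Thm.~\ref{thm:criterion}).
Suppose a compatible system of roots of $[X]$ in $\Br(k)$ is split by a Galois extension with group $G$.
We map the $(n+1)$-fold join of $G$ to $X$ by spanning linear simplices between Galois orbits in general position.
The scalars needed for the linear combinations form tori, and the roots of $[X]$ allow us to replace these tori by their contractible universal coverings.
The remaining obstructions lie in the cohomology of $G$ instead of $\Gamma_k$.
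In Theorem~A, the group $G$ is the Galois group of a number field.

The use of joins goes back to Schwarz \cite{Sw}, and their link to cohomological dimension to Eilenberg and Ganea \cite{EG}.
Simplices spanned by vectors in general position are familiar from homological stability.
A second application of the construction is the following (see Thm.~\ref{thm:roots}, below):

\bigskip\noindent{\bf Theorem C.} {\it
Over a field of characteristic $0$ containing all roots of unity, every Brauer-Severi variety of squarefree index has a homotopy rational point.}

\bigskip
Over general fields the higher obstructions do occur (see Thm.~\ref{thm:counter} and Cor.~\ref{cor:birational}, below):

\bigskip\noindent{\bf Theorem D.} {\it
In every positive dimension there is a Brauer-Severi variety over a field of characteristic $0$ which has divisible class and no homotopy rational point.
Having a homotopy rational point is not a birational invariant of smooth projective varieties.}

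\bigskip
We do not decide whether Theorem~A holds for conics when $\dim S\geq2$, or whether Theorem~C holds for arbitrary index.

\subsection*{Notation.}
All ground fields have characteristic $0$, and Brauer-Severi varieties have positive dimension.
We write $k^\s$ for an algebraic closure of $k$, $\Gamma_k$ for its Galois group and $X^\s$ for $X\otimes_kk^\s$.
Profinite spaces are pro-objects in the $\infty$-category of $\pi$-finite spaces.
By \cite{BHH}, this is the homotopy theory of \cite{Qu} used in \cite{Sch}.
Limits, colimits and fibres of spaces are meant in the homotopy sense, and $(-)_{hG}$ is the Borel construction.

For a torsion abelian group $B$ put
\[
 TB={\rm Hom}(\Q/\Z,B),\qquad VB={\rm Hom}(\Q,B)=TB\otimes\Q .
\]
We write $T_\ell B$ and $V_\ell B$ for these groups attached to the $\ell$-primary part of $B$, so $VB\subseteq\prod_\ell V_\ell B$.
A {\bf lift} of $\alpha\in B$ is an element $b\in VB$ with $b(1)=\alpha$.
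An element has a lift if and only if it is divisible.

\section{Sections of profinite spaces}

\begin{rem}\label{rem:facts}
We will use the following standard facts.
\begin{enumerate}
\item[(i)] Homotopy groups of profinite spaces commute with cofiltered limits and detect equivalences (\cite{Lu} App.~E).
Finite colimits commute with cofiltered limits, as one sees by mapping into a $\pi$-finite space.
\item[(ii)] On quasi-compact quasi-separated schemes, $\Et$ commutes with cofiltered limits along affine maps.
For such a $k$-scheme $Y$, the fibre of $\Et(Y)\to B\Gamma_k$ is $\Et(Y^\s)$ (\cite{HHW}).
\item[(iii)] Profinite completion commutes with finite coverings and preserves connectivity.
For a simply connected finite complex, it completes the homotopy groups.
The geometric homotopy types of $\mathbb{P}^n$ and of $\Gm^a\times\mathbb{A}^b$ are the completions of their spaces of complex points (\cite{AM} \S\S4, 6, 12).
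\end{enumerate}
\end{rem}

Let $G$ be a profinite group with closed subgroups $G_1,\dots,G_r$.
We write $\cd(G;G_1,\dots,G_r)\leq d$ if, for every finite $G$-module $M$, the map
\[
 H^q(G,M)\longrightarrow\prod_iH^q(G_i,M)
\]
is surjective for $q=d$ and bijective for $q>d$.
Equivalently, the cohomology of $BG$ relative to $\coprod_iBG_i$ vanishes in degrees $>d$.
For $r=0$ this means $\cd(G)\leq d$.

\begin{lem}\label{lem:obstruction}
Suppose $\cd(G;G_1,\dots,G_r)\leq d$, where either $d\geq2$, or $d=1$ and $r=0$.
Let $\Y\to BG$ be a map of profinite spaces with $(d-1)$-connected fibre.
Then any family of sections over the $BG_i$ extends, up to homotopy, to a section over $BG$.
\end{lem}

\proof
Let $d\geq2$ and $A=\coprod_i BG_i$.
If the fibre is $K(M,q)$ with $M$ finite and $q\geq d$, the only obstruction lies in $H^{q+1}(BG,A;M)=0$.

We reduce to this case.
Moore-Postnikov towers and their $k$-invariants are functorial, so they pass from $\pi$-finite to profinite spaces.
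Hence $\Y=\lim_q\Y_q$, where $\Y_{d-1}=BG$ and $\Y_q\to\Y_{q-1}$ is a pullback of $BG\to K(\pi,q+1)_{hG}$.
Here $\pi$ is the $q$-th homotopy group of the fibre, a profinite $G$-module.
Well-order its open submodules $U_\beta$ and push the $k$-invariant forward to the quotients $\pi/\bigcap_{\beta<\alpha}U_\beta$.
Doing so for all $q$ writes $\Y$ as the limit of a well-ordered tower over $BG$.
This tower is continuous at limit ordinals, and each step has fibre $K(M,q)$ with $M$ finite and $q\geq d$.

By transfinite induction we choose compatible sections of its stages, together with compatible homotopies to the given sections over $A$.
At a successor stage, we pull back along the section already chosen and apply the first case.
At a limit stage, we take the limit.

Finally let $d=1$ and $r=0$.
Then $G$ is projective (\cite{Se} I \S5.9), so the surjection $\pi_1(\Y)\to G$ splits.
Pull $\Y\to B\pi_1(\Y)$ back along a splitting and apply the case $d=2$.
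\Endproof

As in \cite{HS}, real places are handled by the theorems of Poitou and Tate:

\begin{lem}\label{lem:real}
Let $F$ be a number field and let $F_1,\dots,F_r\subset F^\s$ be real closures, one for each real place.
Let $k/F$ be a finitely generated regular extension of transcendence degree $t\geq0$.
Then $\cd(\Gamma_k;\Gamma_{kF_1},\dots,\Gamma_{kF_r})\leq t+2$.
\end{lem}

\proof
For $t=0$ this is \cite{Mi} I Thm.~4.10(c) and Cor.~4.16, and it extends to discrete torsion modules by taking colimits.
In general, the cohomology of $k$ resp.\ $kF_i$ with coefficients $M$ is the hypercohomology of $F$ resp.\ $F_i$ with coefficients $R\Gamma(kF^\s,M)$.
This complex has torsion cohomology, concentrated in degrees $\leq t$.
So the relative cohomology vanishes in degrees $>t+2$.
\Endproof

\subsection*{Joins.}
Let $\mathcal{P}_d$ be the poset of pairs $(I,J)$ with $\emptyset\neq J\subseteq I\subseteq\{0,\dots,d\}$.
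There is an arrow $(I,J)\to(I',J')$ if $J\subseteq J'\subseteq I'\subseteq I$.
For a non-empty profinite $G$-set $\Phi$, the projections $\Phi^I\to\Phi^{I'}$ define a profinite space over $BG$:
\[
 \J_d(G,\Phi)=\colim_{(I,J)\in\mathcal{P}_d}(\Phi^I)_{hG}.
\]
A point of $\Phi$ fixed by a closed subgroup $G'$ gives a section over $BG'$, through the term $I=J=\{0\}$.

\begin{lem}\label{lem:join}
The fibre of $\J_d(G,\Phi)\to BG$ is $(d-1)$-connected.
For a surjection $\Gamma\to G$ of profinite groups, $\J_d(\Gamma,\Phi)$ is the pullback of $\J_d(G,\Phi)$ to $B\Gamma$.
\end{lem}

\proof
Let $\Phi$ and $G$ be finite first.
The join $\Phi^{*(d+1)}$ is the simplicial complex whose simplices are the elements of the sets $\Phi^I$.
It is $(d-1)$-connected.
The colimit of the sets $\Phi^I$ over $\mathcal{P}_d$ is the nerve of the poset of pairs consisting of a simplex of the join and one of its faces.
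This nerve is a subdivision of the join.
So $\J_d(G,\Phi)$ is the completion of $(\Phi^{*(d+1)})_{hG}$, and its fibre is the completion of the join by Rem.~\ref{rem:facts}(iii).

In general, write $(G,\Phi)$ as a cofiltered limit of finite quotients $(G_\alpha,\Phi_\alpha)$.
By Rem.~\ref{rem:facts}(i), the fibre is $\lim_\alpha(\Phi_\alpha^{*(d+1)})^\wedge$.
It is $(d-1)$-connected and depends only on the profinite set $\Phi$, which gives both claims.
\Endproof

\section{The Chern class of a homotopy rational point}

Let $X/k$ be a Brauer-Severi variety of dimension $n$.
Let $\G_X$ be the $\Gm$-gerbe whose objects over a $k$-scheme $U$ are the pairs $(E,\iota)$, with $E$ a vector bundle on $U$ and $\iota$ an isomorphism from the scheme of lines in $E$ to $X_U$.
We take $[X]$ to be the class of $\G_X$.

The variety $X$ classifies triples $(E,\iota,v)$ with $v$ a nowhere vanishing section of $E$.
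Forgetting $v$ gives a morphism $X\to\G_X$.
If $\mathcal{E}$ is the universal bundle on $\G_X$, then $(\det\mathcal{E})^{-1}$ pulls back to the canonical bundle $\omega_X$, by the Euler sequence.

For a line bundle $\lambda$, let $c_{1,N}(\lambda)\in H^2(-,\bmu_N)$ be the class of its gerbe of $N$-th roots.

\begin{lem}\label{lem:weight}
Let $\G$ be a $\Gm$-gerbe over $k$ and $\lambda$ a line bundle on $\G$ on which $\Gm$ acts with weight $w\geq1$.
Let $N$ divide $w$.
Then $\frac wN[\G]$ lies in $\Br(k)[N]=H^2(k,\bmu_N)$, and its pullback to $\G$ is $c_{1,N}(\lambda^{-1})$.
\end{lem}

\proof
Pushing $\G$ forward along the $(w/N)$-th power map multiplies its class by $w/N$, and $\lambda$ descends to a line bundle of weight $N$.
So we may assume $w=N$.
The objects $\eta$ of $\G$ equipped with a trivialization of $\lambda(\eta)$ form a $\bmu_N$-gerbe $\mathcal{H}$ over $k$, which induces $\G$.
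For such an $\eta$ and any object $\xi$ of $\G$, the $N$-th power of the $\Gm$-torsor ${\rm Isom}(\xi,\eta)$ is identified with $\lambda(\xi)^{-1}$.
This is a morphism of $\bmu_N$-gerbes over $\G$, from $\mathcal{H}\times\G$ to the gerbe of $N$-th roots of $\lambda^{-1}$.
\Endproof

Let $s$ be a homotopy rational point of $X$.
The classes $s^*c_{1,N}(\omega_X)$ form an element of $\lim_NH^2(k,\bmu_N)=T\Br(k)$.
Dividing it by $n+1$, we get the {\bf Chern class} $c(s)\in V\Br(k)$ of $s$.
Explicitly,
\begin{equation}\label{eq:chern}
 c(s)\Big(\frac{n+1}{N}\Big)=s^*c_{1,N}(\omega_X)\qquad\text{for all }N\geq1.
\end{equation}
The first part of the next statement is a normalized form of \cite{Sch} Thm.~B.
For the role of divisible classes in the case of abelianized fundamental groups, see \cite{EW}.

\begin{prop}\label{prop:necessary}
Let $s$ be a homotopy rational point of $X$.
\begin{enumerate}
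\item[(i)] The class $c(s)$ is a lift of $[X]$. In particular, $[X]$ is divisible.
\item[(ii)] The power $c(s)^{n+1}$ vanishes in $\big(\lim_NH^{2n+2}(k,\bmu_N^{\otimes(n+1)})\big)\otimes\Q$.
\end{enumerate}
\end{prop}

\proof
For (i), apply Lem.~\ref{lem:weight} to $\det\mathcal{E}$ with $w=N=n+1$, and pull back to $X$ and along $s$.
For (ii), choose $n+1$ sections of the very ample bundle $\omega_X^{-1}$ without common zero.
The class $c_{1,N}(\omega_X)$ lifts to cohomology with support in each of their zero loci.
So its $(n+1)$-st power has empty support.
\Endproof

\section{Construction of homotopy rational points}

We now realize a given lift of $[X]$ as a Chern class.

\begin{thm}\label{thm:criterion}
Let $X/k$ be a Brauer-Severi variety of dimension $n$ and $b\in V\Br(k)$ a lift of $[X]$.
Suppose $b$ vanishes over a Galois extension $L/k$ with $\cd({\rm Gal}(L/k))\leq n$.
Then $b=c(s)$ for a homotopy rational point $s$ of $X$.
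\end{thm}

The theorem follows from the next proposition, whose more flexible form we need for real places.

\begin{prop}\label{prop:key}
Let $X/k$ be a Brauer-Severi variety of dimension $n$ and $b$ a lift of $[X]$.
Let $L_1,\dots,L_m$ be algebraic extensions of $k$ over each of which $b$ vanishes.
Put $W={\rm Spec}(\prod_i L_i)$ and $\Phi=W(k^\s)$.
Then for $d\leq n$ there is a map
\[
 f:\J_d(\Gamma_k,\Phi)\longrightarrow\Et(X)
\]
over $B\Gamma_k$ such that $c(f\circ\sigma)=b$ for every section $\sigma$ of its source.
On the term $\Phi_{h\Gamma_k}=\Et(W)$ with $I=J=\{0\}$, the map $f$ is induced by a $k$-morphism $W\to X$.
\end{prop}

\proof
We build a diagram of schemes over $X$ whose homotopy types form the diagram defining $\J_d(\Gamma_k,\Phi)$.

\smallskip\noindent\textbf{Step 1: The diagram.}
Choose $\Gm$-gerbes $\G_j$ over $k$ of class $b(1/j!)$ for $j\geq 1$, with $\G_1=\G_X$.
Since $(j+1)[\G_{j+1}]=[\G_j]$, there are morphisms $\G_{j+1}\to\G_j$ inducing the $(j+1)$-st power map on $\Gm$.
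As $b$ vanishes on $W$, there are objects $\xi_j\in\G_j(W)$.
By Hilbert~90, the image of $\xi_{j+1}$ is isomorphic to $\xi_j$, and we fix such isomorphisms.

For $\emptyset\neq I\subseteq\{0,\dots,d\}$, let $P_{I,j}$ be the fibre product over $\G_j$ of copies of $\xi_j:W\to\G_j$ indexed by $I$.
A point of $P_{I,j}$ with values in $U$ consists of points $w_i\in W(U)$, $i\in I$, and a transitive system of isomorphisms between the objects $w_i^*\xi_j$.
Thus $P_{I,j}$ is a torsor under $\Gm^I/\Gm$ over the product $W^I$ formed over $k$.
In particular, it is an affine scheme.
The maps $P_{I,j+1}\to P_{I,j}$ commute with forgetting indices.
Put
\[
 P_I=\lim_jP_{I,j},\qquad
 \Delta^J={\rm Spec}\Big(k[t_i:i\in J]\big/\big(\textstyle\sum_i t_i-1\big)\Big).
\]
Forgetting indices and including faces makes $(I,J)\mapsto P_I\times\Delta^J$ a diagram of $k$-schemes on $\mathcal{P}_d$.

\smallskip\noindent\textbf{Step 2: Its homotopy type.}
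We claim that the projection induces an equivalence
\begin{equation}\label{eq:contract}
 \Et(P_I\times\Delta^J)\longrightarrow\Et(W^I)=(\Phi^I)_{h\Gamma_k}.
\end{equation}
By Rem.~\ref{rem:facts}(ii), we may check this over $k^\s$.
There $W^I$ becomes the profinite set $\Phi^I$, on which all line bundles are trivial.
Hence
\[
 (P_{I,j}\times\Delta^J)^\s\cong\Phi^I\times\Gm^{|I|-1}\times\mathbb{A}^{|J|-1}
\]
has homotopy type $\Phi^I\times B\hat\Z^{|I|-1}$.
Over each point of $\Phi^I$, the transition map on the torus is the $(j+1)$-st power map followed by a translation.
It induces multiplication by $j+1$ on $\pi_1$.
Since $\bigcap_jj!\,\hat\Z=0$, the limit of these fundamental groups is trivial, and the claim follows from Rem.~\ref{rem:facts}(i) and (ii).
The maps (\ref{eq:contract}) are natural in $(I,J)$, so
\[
 \colim_{(I,J)}\Et(P_I\times\Delta^J)\simeq\J_d(\Gamma_k,\Phi).
\]

\smallskip\noindent\textbf{Step 3: The map to $X$.}
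We choose $x_0,\dots,x_d\in X(W)$ such that $x_0(w_0),\dots,x_d(w_d)$ are linearly independent points of the projective space $X^\s$, for all $w_0,\dots,w_d\in\Phi$.
This is possible by induction.
Each set $x_i(\Phi)$ is finite and Galois stable.
So the spans of the tuples $x_0(w_0),\dots,x_{i-1}(w_{i-1})$ form a finite Galois stable union of linear subspaces of dimension $i-1<n$.
As $X$ splits over each of $L_1,\dots,L_m$, we can choose $x_i$ outside this union.

Write $\xi_1=(E_W,\iota_W)$, and let $v_i$ be a generator of the line $x_i$ in $E_W$.
Consider a $U$-valued point of $P_I\times\Delta^J$.
It identifies the objects $w_i^*\xi_1$, $i\in I$, with a single object $(E,\iota)$ of $\G_X(U)$.
The section
\[
 v=\sum_{i\in J}t_i\cdot w_i^*v_i
\]
of $E$ vanishes nowhere, because the $w_i^*v_i$ are independent at each geometric point and $\sum t_i=1$.
So $(E,\iota,v)$ is a point of $X(U)$.
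The resulting morphisms $P_I\times\Delta^J\to X$ commute with all arrows of $\mathcal{P}_d$.
By Step~2 they induce the map $f$.
For $I=J=\{0\}$ the morphism is $x_0:W\to X$.

\smallskip\noindent\textbf{Step 4: The Chern class.}
Fix $N$ and choose $j$ with $N\mid j!$.
Let $X_j=X\times_{\G_1}\G_j$, a $\bmu_{j!}$-gerbe over $X$.
A point of $P_I$ also identifies the $w_i^*\xi_j$ with a single object of $\G_j$, which lies over $(E,\iota)$.
This object is well defined up to unique isomorphism and is not changed by forgetting indices.
Hence the morphisms of Step~3 lift compatibly to $X_j$, and $f$ factors through $\Et(X_j)$.

The pullback of $\det\mathcal{E}$ to $\G_j$ has weight $(n+1)j!$.
By Lem.~\ref{lem:weight}, the class $c_{1,N}(\omega_X)$ agrees on $X_j$ with the pullback of
\[
 \frac{(n+1)j!}{N}\,b\Big(\frac1{j!}\Big)=b\Big(\frac{n+1}N\Big)\in H^2(k,\bmu_N).
\]
Pulling back along a section $\sigma$ and comparing with (\ref{eq:chern}), we get $c(f\circ\sigma)=b$.
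\Endproof

\proofof{Thm.~\ref{thm:criterion}}
Put $G={\rm Gal}(L/k)$ and $W={\rm Spec}(L)$, so that $\Phi=G$.
By Lem.~\ref{lem:join} and Lem.~\ref{lem:obstruction}, the map $\J_n(G,\Phi)\to BG$ has a section.
It pulls back to a section of $\J_n(\Gamma_k,\Phi)\to B\Gamma_k$, and Prop.~\ref{prop:key} applies.
\Endproof

\begin{rem}\label{rem:sharp}
The bound in Thm.~\ref{thm:criterion} is sharp.
Over $k=\mathbb{C}(\!(u_1)\!)\cdots(\!(u_{2d})\!)$, the sum of cup products of $\ell$-adic Kummer classes $b=\sum_{i=1}^d(u_i)\cup(u_{d+i})$ is a lift of $0$.
It vanishes over a $\Z_\ell^d$-extension, but $b^d\neq0$.
By Prop.~\ref{prop:necessary}(ii), it is not a Chern class on $\mathbb{P}^{d-1}$.
\end{rem}

\begin{rem}\label{rem:linear}
Replacing $E$ by $E^{\oplus m}$ embeds $X$ as a twisted linear subvariety in a Brauer-Severi variety $X'$ of the same class and of dimension $m(n+1)-1$.
Since $\omega_{X'}$ restricts to $\omega_X^{\otimes m}$, the embedding preserves Chern classes of homotopy rational points.
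By Rem.~\ref{rem:facts}(ii) and (iii), the fibre of $\Et(X)\to\Et(X')$ is $2n$-connected.
\end{rem}

For later use, we record the answer to (\dag) in the range where the higher obstruction groups vanish.

\begin{cor}\label{cor:stable}
If $\cd(k)\leq2n+1$, then every lift of $[X]$ is the Chern class of a homotopy rational point of $X$.
\end{cor}

\proof
Take $X'$ as in Rem.~\ref{rem:linear}, of dimension $\geq\cd(k)$.
Thm.~\ref{thm:criterion} with $L=k^\s$ realizes the lift by a homotopy rational point $s'$ of $X'$.
Now apply Lem.~\ref{lem:obstruction} with $d=2n+1$ to the pullback of $\Et(X)\to\Et(X')$ along $s'$.
\Endproof

In particular, every Brauer-Severi variety over a $p$-adic field has a homotopy rational point.
So the restriction to $p$-primary periods suggested in \cite{Sch} does not hold.
This much also follows directly from Lem.~\ref{lem:obstruction}.

\section{The existence question: finitely generated fields.}

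Let $S$ be a smooth projective geometrically connected variety over a field $k_0$.
The Kummer sequence gives an exact sequence of $\Gamma_{k_0}$-modules
\begin{equation}\label{eq:kummer}
 0\to{\rm NS}(S^\s)\otimes\Q_\ell\to H^2(S^\s,\Q_\ell(1))\to V_\ell\Br(S^\s)\to0 .
\end{equation}
It splits equivariantly, since the intersection form defined by an ample class is non-degenerate on the left term.
For $k_0$ a number field, the {\bf Tate conjecture for divisors} on $S$ says that the invariants of the middle term lie in the left term for all $\ell$.
So it is equivalent to the vanishing of all the groups $V_\ell\Br(S^\s)^{\Gamma_{k_0}}$ (cf.\ \cite{CTS} \S4).

The conjecture holds if $H^2(S,\mathcal{O}_S)=0$, for abelian varieties (\cite{Fa}) and for K3 surfaces (\cite{An}).
It passes to products and to images under dominant rational maps (\cite{Ta} Thm.~5.2).

\begin{thm}\label{thm:fg}
Let $S$ be a smooth projective geometrically connected variety over a number field $F$.
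Put $k=F(S)$ and $K=F^\s(S)$.
Let $X/k$ be a Brauer-Severi variety of dimension $n$, with $n\geq2$ or $\dim S\leq1$.
\begin{enumerate}
\item[(i)] Every lift of $[X]$ which vanishes over $K$ is the Chern class of a homotopy rational point.
In particular, $X$ has a homotopy rational point if $[X]$ is a divisible element of $\ker(\Br(k)\to\Br(K))$.
\item[(ii)] Suppose $S$ satisfies the Tate conjecture for divisors.
Then the Chern classes of the homotopy rational points of $X$ are exactly the lifts of $[X]$.
In particular, $X$ has a homotopy rational point if and only if $[X]$ is divisible in $\Br(k)$.
\end{enumerate}
\end{thm}

To pass from (i) to (ii), we need to know which lifts survive over $K$.
We treat more general constant fields, since they occur in the counterexample below.
Consider the following condition on a field $k_0$:
\begin{itemize}
\item[$(*_\ell)$] For each finite extension $k_1/k_0$, the $\ell$-adic cyclotomic character of $\Gamma_{k_1}$ is non-trivial, and $H^1(D^\s,\Q_\ell)^{\Gamma_{k_1}}=0$ for all smooth projective varieties $D/k_1$.
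\end{itemize}
Number fields satisfy $(*_\ell)$ for all $\ell$, because Frobenius elements at good primes act on $H^1$ with weight one.
For number fields, part (i) of the next lemma is well known from the work of Katz and Lang \cite{KL}.

\begin{lem}\label{lem:constant}
Suppose $k_0$ satisfies $(*_\ell)$.
\begin{enumerate}
\item[(i)] For $\kappa/k_0$ finitely generated, every continuous character $\chi:\Gamma_\kappa\to\Z_\ell$ vanishes over $\kappa k_0^\s$.
\item[(ii)] Let $S/k_0$ be smooth, projective and geometrically connected, $k=k_0(S)$ and $K=k_0^\s(S)$.
Then the image of $V_\ell\Br(k)\to V_\ell\Br(K)$ is the subspace $V_\ell\Br(S^\s)^{\Gamma_{k_0}}$.
\end{enumerate}
\end{lem}

\proof
\textbf{(i):}
Let $k_1$ be the algebraic closure of $k_0$ in $\kappa$ and $D/k_1$ a smooth projective model of $\kappa$.
The inertia group at a prime divisor of $D$ is $\hat\Z(1)$.
The decomposition group acts on its $\ell$-part through the cyclotomic character of the residue field, which is non-trivial.
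As $\chi$ is invariant under conjugation and $\Z_\ell$ is torsion free, $\chi$ is unramified.
By purity, $\chi$ lies in $H^1(D,\Z_\ell)$.
Its restriction to $D^\s$ is $\Gamma_{k_1}$-invariant, hence zero.

\noindent\textbf{(ii):}
Let $b\in V_\ell\Br(k)$.
Its residue at a prime divisor of $S$ with function field $\kappa$ lies in
\[
 V_\ell H^1(\kappa,\Q/\Z)={\rm Hom}_{\rm cont}(\Gamma_\kappa,\Z_\ell)\otimes\Q .
\]
By (i), all values of $b_K$ are unramified on $S^\s$.
By purity they lie in the subgroup $\Br(S^\s)$ of $\Br(K)$, and they are clearly Galois invariant.

Conversely, an invariant element of $V_\ell\Br(S^\s)$ comes from $H^2(S^\s,\Q_\ell(1))^{\Gamma_{k_0}}$, since (\ref{eq:kummer}) splits.
The Hochschild-Serre spectral sequence for the continuous $\Q_\ell$-cohomology of a smooth projective variety degenerates, by hard Lefschetz and Deligne's criterion (\cite{De}, \cite{Ja} Rem.~6.15).
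So the element comes from $H^2_{\rm cont}(S,\Z_\ell(1))\otimes\Q$.
Restriction to the generic point gives the required element of $V_\ell\Br(k)$.
\Endproof

\proofof{Thm.~\ref{thm:fg}}
Under the Tate conjecture, Lem.~\ref{lem:constant}(ii) shows that all of $V\Br(k)$ vanishes over $K$.
So (ii) follows from (i) and Prop.~\ref{prop:necessary}(i).

To prove (i), let $b$ be a lift of $[X]$ with $b_K=0$.
Let $F_1,\dots,F_r$ be as in Lem.~\ref{lem:real}.
The extension $K/kF_i$ is quadratic, so $2b$ vanishes over $kF_i$.
Since $V\Br(kF_i)$ is a $\Q$-vector space, $b$ itself vanishes there.
Thus Prop.~\ref{prop:key} applies to
\[
 W={\rm Spec}\Big(K\times\prod_ikF_i\Big),\qquad
 \Phi=\Gamma_F\sqcup\coprod_i\Gamma_F/\Gamma_{F_i}.
\]
Here $\Gamma_k$ acts on $\Phi$ through $\Gamma_F$, and each $\Gamma_{F_i}$ has a fixed point.

Suppose $n\geq2$.
The map $\J_2(\Gamma_F,\Phi)\to B\Gamma_F$ has simply connected fibre, and the fixed points give sections over the $B\Gamma_{F_i}$.
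By Lem.~\ref{lem:real} for the field $F$ itself and Lem.~\ref{lem:obstruction}, they extend to a section over $B\Gamma_F$.
Pull it back to $B\Gamma_k$ using Lem.~\ref{lem:join}, and compose with the map of Prop.~\ref{prop:key} for $d=2$.
We get a homotopy rational point with Chern class $b$.
By construction, its restriction to each $kF_i$ is induced by a rational point.

It remains to treat $n=1$ and $\dim S\leq1$.
Embed $X$ in $X'$ of dimension $3$ as in Rem.~\ref{rem:linear}, and let $s'$ be the homotopy rational point of $X'$ just constructed.
Let $\Y\to B\Gamma_k$ be the pullback of $\Et(X)\to\Et(X')$ along $s'$.
Its fibre is $2$-connected.

Both $X$ and $X'$ split over $kF_i$.
Any two rational points of a projective space lie on an affine line, so they induce the same homotopy rational point.
Hence the restriction of $s'$ to $kF_i$ is induced by a point of $X(kF_i)$, and $\Y$ has sections over the $B\Gamma_{kF_i}$.
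By Lem.~\ref{lem:real} with $t\leq1$ and Lem.~\ref{lem:obstruction} with $d=3$, it has a section.
This is a homotopy rational point of $X$ with Chern class $b$.
\Endproof

Over rational function fields, divisibility can be read off from the ramification:

\begin{cor}\label{cor:rational}
Let $F$ be a number field and $X$ a Brauer-Severi variety over $k=F(t_1,\dots,t_m)$, with $\dim X\geq2$ or $m\leq1$.
Then $X$ has a homotopy rational point if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $X$ splits over every real closure of $k$.
\item[(b)] For each prime divisor $D$ of $\mathbb{A}^m_F$ and each prime $\ell$, the cyclic extension defined by the $\ell$-primary part of the residue $\partial_D[X]$ lies in a $\Z_\ell$-extension of $F(D)$.
\end{enumerate}
\end{cor}

\proof
By Thm.~\ref{thm:fg}, we have to show that (a) and (b) characterize the divisibility of $[X]$.
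Condition (b) says that all $\partial_D[X]\in H^1(F(D),\Q/\Z)$ are divisible.
Homomorphisms preserve divisible elements and real closed fields have Brauer group $\Z/2$, so both conditions are necessary.

Conversely, assume (a) and (b).
Let $F_D$ be the algebraic closure of $F$ in $F(D)$.
By Lem.~\ref{lem:constant}(i), $\partial_D[X]$ comes from a divisible element $\chi_D\in H^1(F_D,\Q/\Z)$.
Let $f_D\in F_D[t_1,\dots,t_m]$ be an equation of the component of $D\otimes_FF_D$ determined by the inclusion $F_D\subseteq F(D)$.
This component maps birationally onto $D$.
Hence the finite sum
\[
 \beta=\sum_D{\rm cor}_{kF_D/k}(\chi_D,f_D)
\]
is divisible and has the same residues on $\mathbb{A}^m_F$ as $[X]$.
So $[X]-\beta$ lies in $\Br(\mathbb{A}^m_F)=\Br(F)$.
Every ordering of $F$ extends to $k$, so this class is trivial at all real places by (a).
By the Brauer-Hasse-Noether Theorem it is divisible.
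\Endproof

For example, over $\Q(t)$ the conic $x^2-2y^2=tz^2$ has a homotopy rational point, and the conic $x^2-3y^2=tz^2$ has none.

\begin{thm}\label{thm:tate}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] The Tate conjecture for divisors holds for all smooth projective varieties over number fields.
\item[(ii)] If a Brauer-Severi variety over a finitely generated field $k/\Q$ has a homotopy rational point, then it splits over $k\Q^\s$.
\end{enumerate}
\end{thm}

\proof
Write $k=F(S)$ and $K=k\Q^\s$ as in Thm.~\ref{thm:fg}.
If (i) holds, Lem.~\ref{lem:constant}(ii) shows that every Chern class $c(s)$ vanishes over $K$, and so does $[X]=c(s)(1)$.

Suppose (i) fails for $S/F$ and a prime $\ell$, so $V_\ell\Br(S^\s)^{\Gamma_F}\neq0$.
This persists over $F(\sqrt{-1})$, so we may assume that $k=F(S)$ has finite cohomological dimension.
By Lem.~\ref{lem:constant}(ii), there is $b\in V_\ell\Br(k)$ with $b_K\neq0$.
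After scaling $b$ by a rational number, we have $b(1)_K\neq0$.
By Cor.~\ref{cor:stable}, a Brauer-Severi variety of class $b(1)$ and of large dimension has a homotopy rational point.
It does not split over $K$.
\Endproof

\section{The existence question: other fields.}

\subsection*{Fields with all roots of unity.}
Such fields have divisible Brauer group by the Merkurjev-Suslin Theorem, so only the higher obstructions are at stake.
To apply Thm.~\ref{thm:criterion}, we choose a subfield adapted to $X$ which plays the role of the constants.

\begin{thm}\label{thm:roots}
Suppose $k$ contains all roots of unity.
Then every Brauer-Severi variety $X/k$ of squarefree index has a homotopy rational point.
\end{thm}

\proof
Let $n=\dim X$ and let $e$ be the index, so $e\leq n+1$.
We may assume $e>1$.
Fix an isomorphism $\hat\Z(1)\cong\hat\Z$.
For a prime $p$ and non-zero elements $a,u$ of an extension $k'/k$, let $\langle a,u\rangle_p\in T_p\Br(k')$ be the cup product of their $p$-adic Kummer classes.
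Its value at $1/p$ is the symbol algebra $(a,u)_p$.
It vanishes over any field containing all $p$-power roots of $a$.

If $e=2$, write $[X]=(a,u)_2$.
The lift $\frac12\langle a,u\rangle_2$ vanishes over the $\Z_2$-extension $k(a^{1/2^\infty})$, so Thm.~\ref{thm:criterion} applies.

Let $e>2$ and write $[X]=\sum_{p\mid e}\alpha_p$ with $\alpha_p$ of index $p$.
Each $\alpha_p$ has a splitting field $k[x]/(h_p)$, where $h_p=x^p+a_1x^{p-1}+\dots+a_p$.
Choosing a generator of trace zero, we may assume $a_1=0$.
For $p\geq3$, a general such generator has $a_{p-1}a_p\neq0$, and after scaling it we have $a_{p-1}=a_p$.

Let $k_0$ be the algebraic closure in $k$ of the field generated by the roots of unity and the coefficients of all the $h_p$.
The maximal cyclotomic extension of $\Q$ has cohomological dimension $\leq1$.
So by \cite{Se} II \S\S3.3, 4.2,
\[
 \cd(k_0)\leq1+\sum_{p\mid e}\max(1,p-2)\leq e-1\leq n .
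\]
The extension $L=kk_0^\s$ of $k$ has Galois group $\Gamma_{k_0}$.
By Thm.~\ref{thm:criterion}, it suffices to find a lift of each $\alpha_p$ which vanishes over $L$.

The splitting field of $h_p$ over $k_0$ has as Galois group a transitive subgroup of $S_p$.
Let $k_1$ be the fixed field of a Sylow $p$-subgroup.
Then $m=[k_1:k_0]$ is prime to $p$, and the splitting field is $k_1(a^{1/p})$ for some $a\in k_1^\times$.
Since $kk_1(a^{1/p})$ splits $\alpha_p$, the restriction of $\alpha_p$ to $kk_1$ equals $(a,u)_p$ for some $u\in(kk_1)^\times$.
Choose $m'$ with $mm'\equiv1\bmod p$.
Then
\[
 \frac{m'}p\,{\rm cor}_{kk_1/k}\langle a,u\rangle_p
\]
is a lift of $\alpha_p$.
Over $L$ the corestriction becomes a sum of conjugates of $\langle a,u\rangle_p$.
Each of them vanishes, because the conjugates of $a$ lie in $k_0^\s$.
\Endproof

\subsection*{A counterexample.}
Thm.~\ref{thm:fg}(ii) does not extend to arbitrary constant fields.
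We shrink the Galois group of the constants until it fixes exactly one line of transcendental classes.
This line then contains the geometric part of every lift, and we arrange that it violates Prop.~\ref{prop:necessary}(ii).
Degenerating an abelian variety to detect classes at its generic point is an idea familiar from Gabber's appendix to \cite{CT}.

\begin{thm}\label{thm:counter}
Let $p$ be a prime and $g\geq1$.
There are a field $k$ of characteristic $0$ and of finite cohomological dimension, and a divisible class $\alpha\in\Br(k)$ of index $p$, such that no Brauer-Severi variety of class $\alpha$ and dimension $<g$ has a homotopy rational point.
\end{thm}

\proof
\textbf{Step 1: Two generic abelian varieties.}
Let $\mathcal{A}$ be the moduli space over $\Q(\bmu_{p^2})$ of principally polarized abelian varieties of dimension $g$ with symplectic level $p^2$ structure.
Let $F$ be the function field of $\mathcal{A}\times\mathcal{A}$, and let $A$ and $A'$ be the two universal abelian varieties over $F$.
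Put $S=A\times A'$ and $K=F^\s(S)$, and fix $\Z_p(1)\cong\Z_p$ over $F^\s$.

Let $\rho$ be the representation of $\Gamma_F$ on $T_pA\oplus T_pA'$, and $R$ its image.
The geometric monodromy is a product of two congruence subgroups, and the cyclotomic character has open image.
So $R$ is open in the group of pairs of symplectic similitudes with equal multiplier.

\smallskip\noindent\textbf{Step 2: A valuation.}
Let $C=\mathbb{C}_q$ for a prime $q\neq p$.
The abelian varieties admitting an analytic uniformization by $\Gm^g$ form a non-empty open subset of $\mathcal{A}(C)$ (see \cite{FC}).
By Baire's theorem, the square of this subset contains a point lying on no proper subvariety defined over $\Q^\s$.
This gives an embedding $F^\s\subset C$ for which $A_C$ and $A'_C$ are both uniformized by $\Gm^g$.
The Tate modules of the two tori are Lagrangian direct summands $M\subset T_pA$ and $M'\subset T_pA'$.

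Let $\Omega$ be the completed residue field of $\Gm^{2g}$ at a monomial norm whose $2g$ radii are multiplicatively independent modulo $|C^\times|$.
It has residue field $\bar{\mathbb{F}}_q$ and value group $|C^\times|\times\Z^{2g}$.
The uniformization is a local isomorphism, so by Abhyankar's inequality the resulting point of $S(\Omega)$ lies over the generic point of $S_C$.
Thus $K\subset\Omega$.

The induced map $\Gamma_\Omega\to T_pS$ is given by the Kummer characters of the coordinates.
By the structure of tame inertia, it has image $M\oplus M'$ and kernel of order prime to $p$.
So $\lim_mH^*(\Omega,\Z/p^m)$ is the exterior algebra on the dual of $M\oplus M'$.
The map to it from $H^*(S^\s,\Z_p)$ is the restriction of alternating forms.

\smallskip\noindent\textbf{Step 3: The constant field.}
Choose symplectic bases $e_i,f_i$ of $T_pA$ and $e_i',f_i'$ of $T_pA'$ such that the $e_i$ span $M$ and the $e_i'$ span $M'$.
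Put $\lambda_1=1/p$ and $\lambda_i=1$ for $i>1$.
Define a symplectic isomorphism $\varphi:V_pA\to V_pA'$ by
\[
 \varphi(e_i)=\lambda_if_i',\qquad\varphi(f_i)=-\lambda_i^{-1}e_i' .
\]
In terms of the dual bases, the pairing $(x,x')\mapsto\langle x',\varphi x\rangle$ is the class
\[
 \tau=\sum_{i=1}^g\big(\lambda_i\,e_i^*\cup e_i'^*+\lambda_i^{-1}f_i^*\cup f_i'^*\big)\in H^2(S^\s,\Q_p(1)).
\]
The class $p\tau$ is integral, and
\begin{equation}\label{eq:tau}
 p\tau\equiv e_1^*\cup e_1'^*\bmod p,\qquad
 \tau_\Omega=\sum_i\lambda_i\,e_i^*\cup e_i'^*,\qquad
 \tau_\Omega^g\neq0 .
\end{equation}

Let $H\subset R$ be the closed subgroup of pairs $(\gamma,\gamma')$ with $\gamma'=\varphi\gamma\varphi^{-1}$, and let $k_0\subset F^\s$ be the fixed field of $\rho^{-1}(H)$.
The first projection identifies $H$ with an open subgroup of ${\rm GSp}(V_pA)$.
So every open subgroup of $H$ fixes exactly one line in each of the three K\"unneth components of $H^2(S^\s,\Q_p(1))$.
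These lines are spanned by the two polarizations and by $\tau$.
Since (\ref{eq:kummer}) splits, the invariants in $V_p\Br(S^\s)$ are spanned by $\tau$, over $k_0$ and over each of its finite extensions.

We check that $k_0$ satisfies $(*_p)$.
The group $Z$ of scalars in $R$ lies in $H$.
The cyclotomic character is the multiplier, so it has infinite image on $Z$.
This gives the first half of $(*_p)$.

For the second half, let $D$ be smooth and projective over a finite extension $k_1/k_0$.
It descends to a finite extension $F'/F$ with $k_1=k_0F'$.
The group $N=\Gamma_{F'}\cap\rho^{-1}(Z)$ lies in $\Gamma_{k_1}$ and is normal in $\Gamma_{F'}$.
The quotient $\Gamma_{F'}/N$ is a compact $p$-adic Lie group with Lie algebra $\mathfrak{sp}_{2g}\times\mathfrak{sp}_{2g}$.
Hence it acts on the determinant of $H^1(D^\s,\Q_p)^N$ through a finite group.
But $F'$ is finitely generated, and Frobenius elements at points of good reduction act on $H^1(D^\s,\Q_p)$ with weight one.
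So $H^1(D^\s,\Q_p)^N=0$.

\smallskip\noindent\textbf{Step 4: The Brauer class.}
Put $k=k_0(S)$.
By Lem.~\ref{lem:constant}(ii), there is $b\in V_p\Br(k)$ with $b_K=\tau$.
The class $\alpha=b(1)$ is divisible.
By (\ref{eq:tau}), $\alpha_K$ is a symbol algebra of degree $p$ which remains non-trivial over $\Omega$.
So after replacing $k_0$ by a finite extension, $\alpha$ has index $p$.
The field $k$ is algebraic over a finitely generated field containing $\bmu_{p^2}$, hence has finite cohomological dimension.

Suppose a Brauer-Severi variety of class $\alpha$ and dimension $n<g$ has a homotopy rational point $s$.
By Lem.~\ref{lem:constant}(ii) and Step~3, the $p$-primary part of $c(s)$ restricts to $u\tau$ over $K$, for some $u\in\Q_p$.
We have $u\neq0$, since $c(s)(1)=\alpha$ is non-trivial over $K$.
By (\ref{eq:tau}), $(u\tau_\Omega)^{n+1}\neq0$.
This contradicts Prop.~\ref{prop:necessary}(ii).
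\Endproof

Taking $p\mid n+1$ and $g>n$ gives the first statement of Theorem~D in dimension $n$.
The second one follows as well:

\begin{cor}\label{cor:birational}
There are a conic $X$ over a field of characteristic $0$ and an integer $r$ such that $X\times\mathbb{P}^r$ has no homotopy rational point, but is birational to a smooth projective variety which has one.
\end{cor}

\proof
Take $p=g=2$ in Thm.~\ref{thm:counter} and let $X$ be the conic of class $\alpha$.
It has no homotopy rational point, and hence neither has $X\times\mathbb{P}^r$ for any $r$.
By Cor.~\ref{cor:stable}, the variety $X'$ of Rem.~\ref{rem:linear} has one for large $m$.
Projecting $E^{\oplus m}$ to its first summand makes a dense open subset of $X'$ a vector bundle over $X$.
So $X'$ is birational to $X\times\mathbb{P}^{2m-2}$.
\Endproof

\end{document}
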